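\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bsb}{\boldsymbol{B}}
\newcommand{\bsg}{\boldsymbol{\Gamma}}
\newcommand{\bsir}{\boldsymbol{I}^{(r)}}
\newcommand{\bss}{\boldsymbol{S}}
\newcommand{\bsv}{\boldsymbol{\mathcal{V}}}
\newcommand{\free}{(\mathrm{free})}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomology of superized Troesch complexes]{A short calculation of the cohomology \\ of superized Troesch complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


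\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drupieski and Kujawa that the superized Troesch $p$-complexes are normal, with cohomology given by the Frobenius twists of the supersymmetric powers. The proof treats all Frobenius twists at once, by means of one commutator identity and the Koszul complex. It uses no K\"unneth theorem and no spectral sequence. Troesch's original theorem is not assumed, and is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $k$ be a field of characteristic $p>0$, and let $q=p^r$ with $r \geq 1$. Many extension groups between strict polynomial functors can be computed from injective resolutions of the twisted symmetric powers $S^{n(r)}$. Friedlander and Suslin \cite{FS} wrote down such resolutions for $p=2$. For general $p$, Troesch \cite{Troesch} obtained them from certain $p$-complexes, in which the differential satisfies $d^p=0$. Touz\'e used these in his work on universal cohomology classes \cite{Touze10} and on extensions between Frobenius twists \cite{Touze12}. More recently, Deturck \cite{Deturck} constructed a quantum analogue at third roots of unity, and computed its cohomology by means of short exact sequences of $3$-complexes.

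Drupieski and Kujawa \cite{DK} carried Troesch's construction over to Axtell's category of strict polynomial superfunctors \cite{Axtell}, for $p \geq 3$. The result is a $p$-complex $\bsb(r)$ of injective superfunctors. Their main theorem \cite[Theorem 3.3.2]{DK} says that $\bsb(r)$ is normal and that its cohomology is the twisted symmetric superalgebra $\bss^{(r)}$.

Their proof, which is the only earlier one known to us, follows the plan of \cite{Troesch}. For $r=1$, a K\"unneth theorem reduces the problem to one-dimensional superspaces. The even line is covered by Troesch's calculation, and the odd line by a symmetrization argument in an auxiliary $p$-complex. For $r>1$ the differential is not a derivation, and this reduction is unavailable. They instead argue by induction on $r$, viewing $\bsb(r)$ as a $p$-bicomplex and analyzing a spectral sequence for each of its contractions.

\subsection{Main results}

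We prove the full theorem (Theorem \ref{thm:main}), with the same explicit isomorphism as in \cite{DK}, by an argument that is the same for every $r$. Apart from definitions, it needs only the structure of modules over $k[d]/(d^p)$ and the exactness of the Koszul complex of a polynomial ring.

Each even basis vector of a superspace $U$ contributes $q$ polynomial variables $z_0,\ldots,z_{q-1}$ to $\bsb(r)(U)$. We number them so that the quotients
\[
C_j = \bsb(r)(U)/(z_0^q,z_{j+1},\ldots,z_{q-1})
\]
are $p$-complexes, and so that on $C_j$, for $j \geq 1$, a power of $z_j$ is the commutator of $d$ with a power of another variable (Lemma \ref{lem:commutator}). A short induction on $j$ then shows that $C_j$ is free over $k[d]/(d^p)$ in all degrees $n \geq q-j$ in the $z_i$. The case $j=q-1$ accounts for an even basis vector, and the Koszul complex converts it into the corresponding statement for an odd one.

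Several of the ingredients are borrowed. Dividing by a norm, removing one fixed variable at a time, and comparing symmetric and exterior powers through the Koszul complex are familiar techniques in the modular invariant theory of cyclic groups; see Almkvist and Fossum \cite{AF}, Hughes and Kemper \cite{HK}, and Symonds \cite{Symonds}. The bound $n+j \geq q$ has a counterpart in that theory, and in Elmer's work on elementary abelian groups \cite{Elmer}. Our contribution is to make this method apply to Troesch's differential for every $r$; no result of those papers is used. The cocycles \eqref{eq:norm} come from \cite{DK}, and the check of naturality in Section \ref{subsubsec:morphisms} adapts the one given for $r=1$ in \cite[\S3.4.4]{DK}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the definitions that we need. In Section \ref{sec:Troesch} we construct $\bsb(r)$, state the theorem, and formulate the freeness statement on which it rests (Proposition \ref{prop:free}). The proposition is proved in Sections \ref{subsec:even} and \ref{subsec:odd}, and the theorem is deduced in Section \ref{subsec:proof}.

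\subsection{Conventions}

From now on $k$ is an arbitrary field of characteristic $p \geq 3$, the integer $r \geq 1$ is fixed, and $q=p^r$. A superspace is a $\Z/2\Z$-graded $k$-vector space $U = U_{\overline{0}} \oplus U_{\overline{1}}$. When a superspace also has a $\Z$-grading, only the parity contributes to signs. We write $U^{(r)}$ for the scalar extension of $U$ along the $q$-th power map of $k$, and $u^{(r)}$ for the element $1 \otimes u$ of $U^{(r)}$. Numbered references to \cite{DK} are to the arXiv version.

\section{Preliminaries on strict polynomial superfunctors} \label{sec:prelim}

Everything in this section is standard; see \cite{Drupieski} or \cite[\S2]{DK}.

\subsection{Superfunctors and their morphisms}

Write $\bsv$ for the category of finite-dimensional superspaces and all linear maps. The group $\fS_n$ permutes the factors of an $n$-th tensor power with the usual signs. The category $\bsg^n \bsv$ has the objects of $\bsv$ and the morphism spaces
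\[
\bsg^n \Hom_k(U,V) = (\Hom_k(U,V)^{\otimes n})^{\fS_n} \cong \Hom_{k\fS_n}(U^{\otimes n},V^{\otimes n}).
\]
Even linear functors $\bsg^n \bsv \to \bsv$ are called \emph{strict polynomial superfunctors} of degree $n$. All morphisms between superfunctors in this paper are even, so they are natural transformations in the ordinary sense. Kernels, images, quotients, and tensor products are formed pointwise.

Choose homogeneous bases $(u_j)$ of $U$ and $(v_i)$ of $V$, and let $e_{ij}: U \to V$ be the map $u_l \mapsto \delta_{jl} v_i$. Then $\bsg^n \Hom_k(U,V)$ has a basis of divided power monomials
\begin{equation} \label{eq:basis}
\phi = \prod_{i,j} \gamma_{n_{ij}}(e_{ij}), \qquad \sum_{i,j} n_{ij} = n, \qquad n_{ij} \leq 1 \text{ if $e_{ij}$ is odd}.
\end{equation}
Concretely, $\phi$ is a signed sum of the tensor products of matrix units in which each $e_{ij}$ occurs $n_{ij}$ times.

\subsection{Symmetric powers and Frobenius twists} \label{subsec:twists}

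The superfunctor $\bss^n$ sends $U$ to the $\fS_n$-coinvariants of $U^{\otimes n}$. The sum $\bss(U) = \bigoplus_{n \geq 0} \bss^n(U)$ is the free commutative superalgebra $S(U_{\overline{0}}) \otimes \Lambda(U_{\overline{1}})$, and its multiplication is a morphism of superfunctors.

The Frobenius twist $\bsir$ has degree $q$ and sends $U$ to $U^{(r)}$. Its action on the basis \eqref{eq:basis}, for $n=q$, is
\begin{equation} \label{eq:twist}
\bsir(\phi)(u_l^{(r)}) =
\begin{cases}
\delta_{jl} \, v_i^{(r)} & \text{if $\phi = e_{ij}^{\otimes q}$ (in which case $e_{ij}$ is even),} \\
0 & \text{for all other basis elements $\phi$.}
\end{cases}
\end{equation}
The composite $\bss^{n(r)} = \bss^n \circ \bsir$ is a quotient of $(\bsir)^{\otimes n}$. It is the direct sum, over $0 \leq \ell \leq n$, of the superfunctors
\[
S_0^{n-\ell(r)} \otimes \Lambda_1^{\ell(r)} : U \longmapsto S^{n-\ell}(U_{\overline{0}}^{(r)}) \otimes \Lambda^\ell(U_{\overline{1}}^{(r)}).
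\]
We put $\bss^{(r)} = \bigoplus_{n \geq 0} \bss^{n(r)}$.

\section{Superized Troesch complexes} \label{sec:Troesch}

\subsection{\texorpdfstring{$p$-complexes}{p-complexes}} \label{subsec:p-complexes}

By a \emph{$p$-complex} we mean a non-negatively graded superspace $C$ with an even endomorphism $d$, homogeneous of some positive degree, such that $d^p=0$. Its cohomology consists of the graded superspaces
\[
\opH_{[c]}^\bullet(C) = \ker(d^c)/\im(d^{p-c}), \qquad 1 \leq c < p.
\]
One calls $C$ \emph{normal} if the canonical maps $\opH_{[c]}^\bullet(C) \to \opH_{[c']}^\bullet(C)$, for $c \leq c'$, are all isomorphisms. Their common value is then written $\opH_*^\bullet(C)$. The same terms apply pointwise to $p$-complexes of superfunctors.

A $p$-complex is a module over $R = k[d]/(d^p)$. Below, a \emph{free} module always means a free $R$-module, with gradings disregarded. We use two elementary facts.
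\begin{enumerate}
\item[(F1)] Free, projective, and injective $R$-modules coincide, because $R$ is a finite-dimensional local self-injective algebra. In particular, summands of free modules are free, and surjections onto free modules split.
\item[(F2)] A module is free if and only if $\ker(d) \subseteq \im(d^{p-1})$, and all the cohomology of a free module vanishes. Both assertions can be checked on each Jordan block of $d$.
\end{enumerate}

\subsection{Construction of the complexes}

Consider the purely even graded algebra
\[
A = k[y_0,\ldots,y_{r-1}]/(y_0^p,\ldots,y_{r-1}^p), \qquad \deg(y_s) = p^{r-1-s}.
\]
It has exactly one monomial in each of the degrees $0,1,\ldots,q-1$. Put $\bsb_n = \bss^n(A \otimes -)$ and $\bsb = \bigoplus_{n \geq 0} \bsb_n$, with the cohomological grading induced by that of $A$.

Let $t$ be an even central indeterminate. For $0 \leq s < r$, define a homomorphism of superalgebras
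\begin{equation} \label{eq:Phi}
\Phi_s : \bsb(U) \longrightarrow \bsb(U)[t]/(t^{p^s+1}), \qquad a \otimes u \longmapsto a \otimes u + (y_s a \otimes u) \, t.
\end{equation}
Note that the truncation depends on $s$. Write $\Phi_s = \sum_{\ell=0}^{p^s} d_{s,\ell} \, t^\ell$, so that $d_{s,0}$ is the identity. The \emph{Troesch differential} is the sum of the top coefficients:
\[
d = d_{0,1} + d_{1,p} + \cdots + d_{r-1,p^{r-1}}.
\]

Regard $\bsb_n(U)$ as a quotient of $A^{\otimes n} \otimes U^{\otimes n}$. Then $d_{s,\ell}$ is induced by multiplication on $A^{\otimes n}$ by the coefficient of $t^\ell$ in $(1+y_s t)^{\otimes n}$, whereas the morphisms of $\bsg^n \bsv$ act on $U^{\otimes n}$. So each $d_{s,\ell}$ is a morphism of superfunctors. Moreover, $d$ is induced by an element of degree $p^{r-1}$ in the commutative algebra $A^{\otimes n}$, where all elements of positive degree have zero $p$-th power. Hence $d$ has degree $p^{r-1}$, and $d^p=0$.

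This is the $p$-complex $(\bsb(r),d(r))$ of \cite[\S3.3]{DK}. Indeed, $A$ is the parameter space used there, multiplication by $y_s$ is the map $\rho_{r-1-s}$, and the coefficient just described is $\gamma_\ell(\rho_{r-1-s}) \cdot \gamma_{n-\ell}(1)$. Thus $d_{s,\ell}$ is the operator called $d_\ell^s$ in \cite{DK}.

\begin{theorem}[Drupieski--Kujawa] \label{thm:main}
The $p$-complex $\bsb$ is normal, and there is an isomorphism of strict polynomial superfunctors $\opH_*^\bullet(\bsb) \cong \bss^{(r)}$. More precisely, $\opH_*^\bullet(\bsb_n) = 0$ unless $q$ divides $n$, while $\opH_*^\bullet(\bsb_{qn}) \cong \bss^{n(r)}$, and the summand $S_0^{n-\ell(r)} \otimes \Lambda_1^{\ell(r)}$ lies in cohomological degree $\ell \binom{q}{2}$.
\end{theorem}

\subsection{Invariants and norms}

Let $C$ be a quotient superalgebra of $\bsb(U)$ to which all the $\Phi_s$ descend, for example $\bsb(U)$ itself. Then $d$ acts on $C$. Although $d$ need not be a derivation, the Leibniz rule does hold when one factor has a special form.

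\begin{lemma} \label{lem:Leibniz}
Suppose that $f,f_0,\ldots,f_{r-1} \in C$ satisfy $\Phi_s(f) = f + f_s t^{p^s}$ for all $s$. Then
\[
d(fx) = f \, d(x) + (f_0 + \cdots + f_{r-1}) \, x \qquad \text{for all } x \in C.
\]
\end{lemma}

\begin{proof}
Take the coefficient of $t^{p^s}$ in $\Phi_s(fx) = \Phi_s(f)\Phi_s(x)$, and sum over $s$.
\end{proof}

Call $f \in C$ \emph{invariant} if $\Phi_s(f) = f$ for all $s$. The invariants form a subalgebra on which $d$ vanishes. By the lemma, multiplication by an invariant is $R$-linear.

For a nonzero homogeneous vector $u \in U$, define its \emph{norm} $\nu(u) \in \bsb_q(U)$ by
\begin{equation} \label{eq:norm}
\nu(u) =
\begin{cases}
(1 \otimes u)^q & \text{if $u$ is even,} \\
\prod_a (a \otimes u) & \text{if $u$ is odd,}
\end{cases}
\end{equation}
where $a$ runs through the monomials of $A$ in order of increasing degree. The norm has the same parity as $u$. Its cohomological degree is $0$ if $u$ is even, and $\binom{q}{2}$ if $u$ is odd.

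Norms are invariant. If $u$ is even, then $\Phi_s(\nu(u)) = \nu(u) + (y_s \otimes u)^q t^q$, and $t^q=0$. If $u$ is odd, then $\nu(u)$ spans the top exterior power of $A \otimes u$, so $\Phi_s$ multiplies it by the determinant of the unipotent operator $1+y_s t$, which is $1$. In particular, the ideal $(\nu(u))$ is an $R$-submodule of $\bsb(U)$.

Now fix a decomposition of superspaces $U = ku \oplus U'$. It gives $\bsb(U)$ a further grading, by \emph{$u$-degree}, with components
\[
\bsb(U)[n] = \bss^n(A \otimes u) \otimes \bsb(U').
\]
This grading is preserved by every $d_{s,\ell}$. We use the same notation for the components of graded quotients of $\bsb(U)$.

\begin{proposition} \label{prop:free}
The module $\bigl( \bsb(U)/(\nu(u)) \bigr)[n]$ is free for every $n \geq 1$. In particular, $\bsb(U)[n]$ is free for $0<n<q$.
\end{proposition}

The second assertion follows from the first, since $\nu(u)$ has $u$-degree $q$. We prove the first in the next two subsections.

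\subsection{The case of an even vector} \label{subsec:even}

Suppose that $u$ is even. For an integer $0 \leq i < q$ with base-$p$ expansion $i = \sum_s i_s p^s$, put
\[
z_i = y_0^{i_0} y_1^{i_1} \cdots y_{r-1}^{i_{r-1}} \otimes u.
\]
Thus the index of $z_i$ is obtained from its cohomological degree by reversing the $r$ digits. We have $\bsb(U) = k[z_0,\ldots,z_{q-1}] \otimes \bsb(U')$ and $\nu(u) = z_0^q$, and \eqref{eq:Phi} becomes
\begin{equation} \label{eq:Phi-z}
\Phi_s(z_i) =
\begin{cases}
z_i + z_{i+p^s} \, t & \text{if } i_s < p-1, \\
z_i & \text{if } i_s = p-1.
\end{cases}
\end{equation}
For $0 \leq j < q$, set
\[
C_j = \bsb(U)/(z_0^q,z_{j+1},\ldots,z_{q-1}) = k[z_0,\ldots,z_j]/(z_0^q) \otimes \bsb(U').
\]
By \eqref{eq:Phi-z} and the invariance of $z_0^q$, all the $\Phi_s$ descend to $C_j$, and $z_j$ is invariant in $C_j$.

\begin{lemma} \label{lem:commutator}
Let $1 \leq j < q$, and choose $b$ such that the digit $j_b$ is nonzero. Put
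\[
g = (z_j)^{p^b} \quad \text{and} \quad h = (z_{j-p^b})^{p^b}.
\]
Then $d(hx) = h \, d(x) + gx$ for all $x \in C_j$.
\end{lemma}

\begin{proof}
Raise \eqref{eq:Phi-z}, for $i = j-p^b$, to the power $p^b$. This shows that $\Phi_s(h) - h$ is either zero or
\[
(z_{j-p^b+p^s})^{p^b} \, t^{p^b}.
\]
For $s<b$ this expression vanishes, because $t^{p^s+1}=0$. For $s>b$ it also vanishes, because the index $j-p^b+p^s$ exceeds $j$. For $s=b$ we have $i_b = j_b-1 < p-1$, so $\Phi_b(h) = h + g t^{p^b}$. Now apply Lemma \ref{lem:Leibniz}.
\end{proof}

\begin{lemma} \label{lem:induction}
For $0 \leq j < q$, the module $C_j[n]$ is free whenever $n \geq q-j$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ we have $C_0[n]=0$ when $n \geq q$. Let $j \geq 1$ and $n \geq q-j$. Since $z_j$ is an invariant nonzerodivisor in $C_j$, there are exact sequences of $R$-modules
\[
0 \longrightarrow C_j[m] \xrightarrow{\ z_j\ } C_j[m+1] \longrightarrow C_{j-1}[m+1] \longrightarrow 0.
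\]
For every $m \geq n$ the last term is free by induction, so the sequence splits. Multiplication by any power of $z_j$ is therefore a split injection on $C_j[n]$. Take $g$ and $h$ as in Lemma \ref{lem:commutator}, and choose an $R$-linear map
\[
\pi : C_j[n+(p-1)p^b] \longrightarrow C_j[n]
\]
that is left inverse to multiplication by $g^{p-1}$.

Let $x \in C_j[n]$ satisfy $d(x)=0$. Repeated use of Lemma \ref{lem:commutator} gives $d(h^m x) = m g h^{m-1} x$ for $m \geq 1$. Since $g$ is invariant, it follows that
\[
d^{p-1}(h^{p-1}x) = (p-1)! \, g^{p-1}x = -g^{p-1}x.
\]
The element $h^{p-1}x$ lies in the domain of $\pi$, and applying $\pi$ gives $x = -d^{p-1}(\pi(h^{p-1}x))$. Hence $C_j[n]$ is free by (F2).
\end{proof}

Since $C_{q-1} = \bsb(U)/(\nu(u))$, the case $j=q-1$ of the lemma is Proposition \ref{prop:free} for even $u$.

\subsection{The case of an odd vector} \label{subsec:odd}

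Suppose that $u$ is odd. Then $\bsb(U) = \Lambda(A \otimes u) \otimes \bsb(U')$, and $\bsb(U)/(\nu(u))$ vanishes in $u$-degrees $n \geq q$. It remains to show that $\bsb(U)[n]$ is free for $0<n<q$.

Adjoin an even vector $v$, and consider the $R$-module summands
\[
K^i = S^i(A \otimes v) \otimes \Lambda^{n-i}(A \otimes u) \otimes \bsb(U'), \qquad 0 \leq i \leq n,
\]
of $\bsb(kv \oplus U)$. For $1 \leq i \leq n$, the component of $v$-degree $i$ in $\bsb(kv \oplus U)$ is free by the even case, and so its summand $K^i$ is free.

Let $\kappa$ be the odd derivation of $\bsb(kv \oplus U)$ that sends $a \otimes u$ to $a \otimes v$ and kills $A \otimes (kv \oplus U')$, extended $t$-linearly. The identity $\kappa \Phi_s = \Phi_s \kappa$ holds on generators, and hence everywhere. So $\kappa$ commutes with $d$, and we obtain a complex of $R$-modules
\[
0 \longrightarrow K^0 \xrightarrow{\ \kappa\ } K^1 \xrightarrow{\ \kappa\ } \cdots \xrightarrow{\ \kappa\ } K^n \longrightarrow 0.
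\]
As a complex of vector spaces, this is the part of total degree $n$ in the Koszul resolution of $k$ over the polynomial ring $S(A \otimes v)$ \cite[Corollary 4.5.5]{Weibel}, tensored with $\bsb(U')$. It is exact because $n>0$. Since $K^1,\ldots,K^n$ are free, it splits step by step from the right. Thus $K^0 = \bsb(U)[n]$ is a summand of $K^1$, and is free. This finishes the proof of Proposition \ref{prop:free}. \qed

\subsection{Proof of Theorem \ref{thm:main}} \label{subsec:proof}

\subsubsection{The isomorphism on objects}

Choose a homogeneous basis $u_1,\ldots,u_m$ of $U$, and let $E(U)$ be the subalgebra of $\bsb(U)$ generated by the norms $\nu(u_i)$. It consists of invariants. The norms are nonzero monomials in disjoint sets of variables, so $u_i^{(r)} \mapsto \nu(u_i)$ defines an isomorphism of superalgebras $\bss(U^{(r)}) \cong E(U)$. We claim that, as $R$-modules,
\begin{equation} \label{eq:splitting}
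\bsb(U) = E(U) \oplus \free.
\end{equation}

This is clear if $U=0$. Otherwise take $u=u_1$, let $U'$ be the span of $u_2,\ldots,u_m$, and put $\nu = \nu(u)$. By Proposition \ref{prop:free} and (F1),
\[
\bsb(U)[n] = \nu \cdot \bsb(U)[n-q] \oplus \free \qquad \text{for } n \geq 1,
\]
where components of negative $u$-degree are zero. If $u$ is even, multiplication by $\nu$ is injective. If $u$ is odd, it is injective on $\bsb(U)[0] = \bsb(U')$, and only the $u$-degrees $n \leq q$ occur. In either case, induction on $n$ gives
\[
\bsb(U) = \Bigl( \bigoplus_{i \geq 0} \nu^i \, \bsb(U') \Bigr) \oplus \free,
\]
and multiplication by $\nu^i$ is an $R$-isomorphism $\bsb(U') \to \nu^i \bsb(U')$ whenever $\nu^i \neq 0$. Since $E(U) = \bigoplus_{i \geq 0} \nu^i E(U')$, the claim follows by induction on $\dim(U)$.

By \eqref{eq:splitting} and (F2), the inclusion of $E(U)$ induces an isomorphism $E(U) \cong \opH_{[c]}^\bullet(\bsb(U))$ for each $1 \leq c < p$. Being induced by the inclusion, these isomorphisms respect all gradings and commute with the canonical maps between the groups $\opH_{[c]}^\bullet$. So $\bsb$ is normal, and we have an even isomorphism
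\[
\eta_U : \bss(U^{(r)}) \cong E(U) \cong \opH_*^\bullet(\bsb(U)).
\]
A product of $n$ norms, $\ell$ of which are odd, lies in $\bsb_{qn}(U)$ and has cohomological degree $\ell \binom{q}{2}$. This proves every assertion of the theorem except the naturality of $\eta$.

\subsubsection{Compatibility with morphisms} \label{subsubsec:morphisms}

Write $H_n = \opH_{[1]}^\bullet(\bsb_n)$ and $H = \bigoplus_n H_n$. We first show that $\eta: \bsir \to H_q$ is natural. Let $\phi \in \bsg^q \Hom_k(U,V)$ be one of the basis elements \eqref{eq:basis}, formed using the bases that define $\eta_U$ and $\eta_V$. We compare the cocycle $\bsb_q(\phi)(\nu(u_l))$ with \eqref{eq:twist}.

If $\phi = e_{ij}^{\otimes q}$, then $\bsb_q(\phi)(\nu(u_l)) = \delta_{jl} \, \nu(v_i)$, as required. For any other $\phi$, all the $n_{ij}$ are less than $q$, and we must show that the class of $\bsb_q(\phi)(\nu(u_l))$ is zero. The norm $\nu(u_l)$ is the image of an element of $A^{\otimes q} \otimes u_l^{\otimes q}$, so $\phi$ kills it unless $n_{ij}=0$ for all $j \neq l$. In that remaining case, $0<n_{il}<q$ for some $i$, and the cocycle has $v_i$-degree $n_{il}$. That component of $\bsb(V)$ is free by Proposition \ref{prop:free}, so the class is zero.

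For higher degrees we use products. Let $Z(U) \subseteq \bsb(U)$ be the subalgebra of invariants. Then $Z$ is a subfunctor of $\bsb$, since it is the common kernel of the morphisms $d_{s,\ell}$ with $1 \leq \ell \leq p^s$. The morphism $Z \to H$ is surjective because $E(U) \subseteq Z(U)$. Its kernel is an ideal, because $f \, d^{p-1}(x) = d^{p-1}(fx)$ for invariant $f$. So $H$ inherits a natural multiplication from $Z$, and each $\eta_U$ is an algebra homomorphism. The natural transformation
\[
(\bsir)^{\otimes n} \xrightarrow{\ \eta^{\otimes n}\ } (H_q)^{\otimes n} \longrightarrow H_{qn}
\]
is therefore the composite of the natural surjection $(\bsir)^{\otimes n} \to \bss^{n(r)}$ with $\eta$. It follows that $\eta : \bss^{n(r)} \to H_{qn}$ is natural, and Theorem \ref{thm:main} is proved. \qed

\subsection{The contracted complexes}

The applications in \cite{DK} use the theorem through the ordinary cochain complex
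\[
T(\bss^n,r) : \quad \bsb_{qn}^0 \xrightarrow{\ d\ } \bsb_{qn}^{q/p} \xrightarrow{\ d^{p-1}\ } \bsb_{qn}^{q} \xrightarrow{\ d\ } \bsb_{qn}^{q+q/p} \xrightarrow{\ d^{p-1}\ } \cdots,
\]
where superscripts denote the cohomological degree in $\bsb$. We record the consequence for this complex, which is \cite[Corollary 4.1.1]{DK}.

\begin{corollary}
For $0 \leq \ell \leq n$, one has $\opH^{\ell(q-1)}(T(\bss^n,r)) \cong S_0^{n-\ell(r)} \otimes \Lambda_1^{\ell(r)}$. All other cohomology groups of $T(\bss^n,r)$ vanish.
\end{corollary}

\begin{proof}
The cohomology groups in degrees $2i$ and $2i+1$ are $\opH_{[1]}^{qi}(\bsb_{qn})$ and $\opH_{[p-1]}^{qi+q/p}(\bsb_{qn})$, respectively. Now apply Theorem \ref{thm:main}, noting that $\ell \binom{q}{2} = qi$ for the integer $i = \ell(q-1)/2$.
\end{proof}

\begin{remark}
On purely even spaces, Section \ref{subsec:odd} is not needed and the cohomology is concentrated in degree zero. The argument then proves Troesch's theorem \cite{Troesch} that $S^{qn}(A \otimes -)$ is a $p$-coresolution of $S^{n(r)}$.
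\end{remark}

\end{document}
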